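\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\def\Rnum{{\mathbb R}}
\def\sgn{{\rm sgn}}

\begin{document}

\title{A short derivation of multi-peakon solutions\\ for a general family of peakon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Anco and Recio states that every equation
$m_t+f(u,u_x)m+(g(u,u_x)m)_x=0$, $m=u-u_{xx}$,
has $N$-peakon weak solutions for all $N\geq1$,
governed by an explicit system of ODEs.
A simpler proof is given here.
Between the peaks, the whole integrand of the weak equation
is the $x$-derivative of one explicit function,
and so the theorem follows from the product rule and the fundamental theorem of calculus.
No calculus of distributions and no ordering of the peaks is used.
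The same computation gives the converse of the theorem
and the criterion for single peakon travelling waves.
\end{abstract}

\maketitle

\section{Introduction}

Many nonlinear dispersive wave equations with peaked solutions can be written as
\begin{equation}\label{fg}
m_t+f(u,u_x)m+(g(u,u_x)m)_x=0,
\quad
m=u-u_{xx} .
\end{equation}
The prototype is the Camassa-Holm (CH) equation, with $f=u_x$ and $g=u$.
In 1993 it was found \cite{CH} to have multi-peakon solutions
\begin{equation}\label{peakon}
u(t,x)=\sum_{j=1}^N\alpha_j(t)\,e^{-|x-\beta_j(t)|}
\end{equation}
whose amplitudes $\alpha_j$ and positions $\beta_j$ obey a system of ODEs.
Solutions of the same kind were later obtained for
the Degasperis-Procesi equation ($f=2u_x$, $g=u$) in Ref.~\cite{DHH},
the Novikov equation ($f=uu_x$, $g=u^2$) in Ref.~\cite{HW},
and the modified Camassa-Holm (mCH) equation ($f=0$, $g=u^2-u_x^2$) in Ref.~\cite{GLOQ}.

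In 2016, Anco and Recio introduced the full $fg$-family \eqref{fg}
and proved that each of its members, integrable or not,
has $N$-peakon weak solutions for every $N\geq1$ \cite[Theorem~2.2]{AR}.
They also determined when a single peakon is a travelling wave \cite[Theorem~2.1]{AR}.

Two methods are in common use for verifying that a multi-peakon is a weak solution;
they are compared in Ref.~\cite{AK}.
One orders the peaks and evaluates the terms of the weak equation on each interval between them \cite{GLOQ}.
The other, which is shorter, is the method of Ref.~\cite{AR},
and it gives the simplest proof known to us for the whole family.
It introduces the non-singular part of a distribution
and relies on a lemma describing how this operation behaves under products and integration by parts.
The weak equation is split into three groups of terms,
each group is integrated by parts, and the leftover integrals are shown to cancel.
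Travelling waves are handled by a second, separate computation.
For the CH equation one can also just assign to $u_x$ the mean of its one-sided limits at each peak
and compare coefficients of delta functions (see Ref.~\cite{LS}).
That rule does not give weak solutions for general $f$ and $g$,
as the mCH equation already shows \cite{AK,GLL18}.

In the present paper, these steps are replaced by one observation:
away from the peaks, the integrand of the weak equation with test function $\psi$ equals
\begin{equation}\label{idea}
\partial_x\big(\psi\,(u_{tx}+F)-\psi_x\,(u_t+G)\big),
\end{equation}
where $F$ and $G$ are antiderivatives of $f$ and $g$ with respect to $u_x$.
Its integral is therefore a sum of jumps, and these jumps are the peakon ODEs.

The ingredients are classical.
Multi-peakons are viewed as piecewise solutions of $u_{xx}=u$ in, for instance, Ref.~\cite{HR}.
The motion of peaks is derived from jump conditions of Rankine-Hugoniot type
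in Ref.~\cite{ACFHM} for the CH equation
and in Ref.~\cite{GLL19} for the mCH equation.
The jump conditions reached here are the same ones that end the proof in Ref.~\cite{AR}.
Our contribution is only the shorter route to them through the primitive \eqref{idea}.

The proof is given in section~\ref{sec:peakons}, where single peakons are obtained as a special case.
In section~\ref{sec:hyp}, we explain why the hypotheses that we make explicit cause no loss of strength.
Section~\ref{sec:concl} concludes the paper,
and an appendix converts the travelling-wave criterion into the explicit form used in Ref.~\cite{AR}.

\section{Peakon solutions}\label{sec:peakons}

Throughout, $f$ and $g$ are arbitrary non-singular functions.
By this we mean that
\begin{equation}
f=F_{u_x},
\quad
g=G_{u_x}
\end{equation}
for some $C^1$ functions $F(u,u_x)$ and $G(u,u_x)$ on $\Rnum^2$.
It is enough that $f,g,f_u,g_u$ be continuous.
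No growth condition is imposed.

\subsection{Weak formulation}

We use the definition in Ref.~\cite{AR}.
A function $u(t,x)$ is a weak solution of equation \eqref{fg} for $0\leq t<\tau$,
where $\tau\leq\infty$, if
\begin{equation}\label{weak}
\int_0^\tau\!\int_{-\infty}^{\infty} I\,dx\,dt=0
\end{equation}
for all smooth $\psi(t,x)$ with compact support in $[0,\tau)\times\Rnum$, where
\begin{equation}\label{I}
I=\psi(u_t+fu+F_uu_x)-\psi_x(gu+G_uu_x-F)-\psi_{xx}(G+u_t).
\end{equation}

Consider the function
\begin{equation}\label{W}
W=\psi\,(u_{tx}+F)-\psi_x\,(u_t+G).
\end{equation}
On an interval where $u$ and $u_t$ are smooth in $x$, the product rule gives
\begin{equation}\label{Wx}
W_x=\psi(u_{txx}+fu_{xx}+F_uu_x)-\psi_x(gu_{xx}+G_uu_x-F)-\psi_{xx}(G+u_t),
\end{equation}
because the two terms $\pm\psi_xu_{tx}$ cancel.
Comparing this with expression \eqref{I}, we see that
\begin{equation}\label{exact}
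I=W_x
\quad\text{wherever}\quad
u_{xx}=u,\quad u_{txx}=u_t .
\end{equation}

\subsection{Multi-peakon solutions}

Let $u$ be a multi-peakon \eqref{peakon}.
We take $\alpha_j,\beta_j$ to be locally absolutely continuous on $[0,\tau)$,
with the positions pairwise distinct for almost every $t$.
Thus the peaks are allowed to collide and to cross.
Since $u,u_x$ are locally bounded and $u_t$ is locally integrable,
the integral \eqref{weak} exists.

Fix a time at which the positions are distinct and all $\dot\alpha_j,\dot\beta_j$ exist.
Write $e_j=e^{-|x-\beta_j|}$ and $s_j=\sgn(x-\beta_j)$.
Away from the peaks,
\begin{equation}\label{derivs}
\begin{aligned}
u&=\sum_j\alpha_je_j,
&\qquad
u_t&=\sum_j(\dot\alpha_j+s_j\alpha_j\dot\beta_j)e_j,
\\
u_x&=-\sum_js_j\alpha_je_j,
&
u_{tx}&=-\sum_j(s_j\dot\alpha_j+\alpha_j\dot\beta_j)e_j .
\end{aligned}
\end{equation}
There $\partial_x^2e_j=e_j$, and so $I=W_x$ by relation \eqref{exact}.

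As $x$ increases through $\beta_i$, the only discontinuity in these sums
is the change of $s_i$ from $-1$ to $1$, which occurs where $e_i=1$.
Hence $u_t$ rises by $2\alpha_i\dot\beta_i$, $u_{tx}$ drops by $2\dot\alpha_i$,
and $(u,u_x)$ passes from $(U_i,V_i+\alpha_i)$ to $(U_i,V_i-\alpha_i)$, where
\begin{equation}\label{UV}
U_i=\sum_j\alpha_je^{-|\beta_i-\beta_j|},
\quad
V_i=-\sum_j\sgn(\beta_i-\beta_j)\,\alpha_je^{-|\beta_i-\beta_j|},
\quad
\sgn(0)=0 .
\end{equation}
Consequently $F$ drops by $2\alpha_i\bar f_i$ and $G$ drops by $2\alpha_i\bar g_i$,
in terms of the mean values
\begin{equation}\label{means}
\bar f_i=\tfrac12\int_{-1}^1f(U_i,V_i+\lambda\alpha_i)\,d\lambda,
\quad
\bar g_i=\tfrac12\int_{-1}^1g(U_i,V_i+\lambda\alpha_i)\,d\lambda .
\end{equation}
The function $W$ is piecewise $C^1$ in $x$ and has compact support,
so the integral of $W_x$ is the sum of the drops $W(\beta_i^-)-W(\beta_i^+)$.
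That is,
\begin{equation}\label{key}
\int_{-\infty}^{\infty}I\,dx
=2\sum_{i=1}^N\Big((\dot\alpha_i+\alpha_i\bar f_i)\,\psi(t,\beta_i)
+\alpha_i(\dot\beta_i-\bar g_i)\,\psi_x(t,\beta_i)\Big).
\end{equation}

The main theorem can be read off from this formula.
Parts (i) and (ii) below are Theorem~2.2 of Ref.~\cite{AR}, and part (iii) is its converse.

\begin{thm}\label{thm:multi}
For any non-singular $f,g$ and any $N\geq1$, consider the system
\begin{equation}\label{ode}
\begin{aligned}
\dot\alpha_i&=-\alpha_i\bar f_i
=\tfrac12\big(F(U_i,V_i-\alpha_i)-F(U_i,V_i+\alpha_i)\big),
\\
\dot\beta_i&=\bar g_i
=\tfrac12\big(G(U_i,V_i+\alpha_i)-G(U_i,V_i-\alpha_i)\big)/\alpha_i,
\end{aligned}
\qquad i=1,\ldots,N,
\end{equation}
where the quotient stands for its limit $\bar g_i=g(U_i,V_i)$ when $\alpha_i=0$.
\newline
(i) For arbitrary initial amplitudes and distinct initial positions,
the system has a $C^1$ solution with distinct positions on some interval $[0,\tau)$.
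\newline
(ii) Every multi-peakon that satisfies the system for almost every $t$
is a weak solution of equation \eqref{fg}.
\newline
(iii) Every multi-peakon weak solution satisfies the system for almost every $t$,
except that $\dot\beta_i$ is unconstrained when $\alpha_i=0$.
\end{thm}

\begin{proof}
The mean values \eqref{means} are continuous functions of the amplitudes and positions
on the open set where the positions are distinct.
So (i) is Peano's theorem that an ODE system with continuous right side is locally solvable.

Under the hypothesis of (ii), the integral \eqref{key} is zero for almost every $t$,
which gives equation \eqref{weak}.

For (iii), let the positions be distinct at $t_0$.
Take $\psi=\theta(t)\chi(x)$, where $\theta$ is any test function supported close to $t_0$
and $\chi$ vanishes near $\beta_j(t_0)$ for all $j\neq i$.
Choosing $\chi=1$ near $\beta_i(t_0)$ in formula \eqref{key}
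gives $\dot\alpha_i+\alpha_i\bar f_i=0$ for almost every $t$ near $t_0$.
Choosing $\chi=x$ near $\beta_i(t_0)$ then gives $\alpha_i(\dot\beta_i-\bar g_i)=0$.
\end{proof}

The system \eqref{ode} mirrors equation \eqref{fg}:
each peak moves with velocity $g$ and decays at rate $f$,
both averaged over the slopes that $u_x$ skips at the peak.
For example, $(\bar f_i,\bar g_i)=(V_i,U_i)$ for the CH equation,
and $(\bar f_i,\bar g_i)=(0,U_i^2-V_i^2-\tfrac13\alpha_i^2)$ for the mCH equation.
Averages of this kind go back to Vol'pert's chain rule for functions of bounded variation \cite{V},
although that rule is not needed here.

\subsection{Single peakon solutions}

For $N=1$ we have $U_1=\alpha_1$ and $V_1=0$.
The mean values \eqref{means} become $f_0(\alpha_1)$ and $g_0(\alpha_1)$, where
\begin{equation}\label{f0g0}
f_0(a)=\tfrac12\int_{-1}^1f(a,\lambda a)\,d\lambda,
\quad
g_0(a)=\tfrac12\int_{-1}^1g(a,\lambda a)\,d\lambda .
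\end{equation}
This recovers the single peakon results of Ref.~\cite{AR},
with the ODEs in the form studied in Ref.~\cite{AR2}.

\begin{cor}\label{cor:single}
Every equation \eqref{fg} has weak solutions $u=\alpha(t)e^{-|x-\beta(t)|}$
with $\dot\alpha=-\alpha f_0(\alpha)$ and $\dot\beta=g_0(\alpha)$.
A travelling wave $u=ae^{-|x-ct|}$, $a\neq0$, is a weak solution
if and only if $f_0(a)=0$ and $c=g_0(a)$, that is,
\begin{equation}\label{tw}
F(a,a)=F(a,-a),
\quad
c=\frac{G(a,a)-G(a,-a)}{2a}.
\end{equation}
\end{cor}

\begin{proof}
The first statement is Theorem~\ref{thm:multi} with $N=1$.
For a travelling wave, formula \eqref{key} reads
\begin{equation}\label{keytw}
\int_{-\infty}^{\infty}I\,dx
=2a\big(f_0(a)\,\psi(t,ct)+(c-g_0(a))\,\psi_x(t,ct)\big),
\end{equation}
and $\psi$, $\psi_x$ can be prescribed independently on the line $x=ct$.
\end{proof}

At $t=0$, the left side of equation \eqref{keytw} is the weak form of the travelling-wave ODE
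used in Ref.~\cite{AR}, so the criterion \eqref{tw} holds in that formulation too.

\section{Remarks on the hypotheses}\label{sec:hyp}

Three points that are left implicit in the statement of Theorem~2.2 in Ref.~\cite{AR}
have been spelled out above.

First, the positions are distinct for almost every $t$.
This allows the isolated collisions studied in Ref.~\cite{AR}, and it cannot be dropped.
For the mCH equation, system \eqref{ode} has the solution
$\alpha_1=\alpha_2=1$, $\beta_1=\beta_2=\tfrac{11}{3}t$.
The resulting $u$ is a single peakon of amplitude $2$,
which by Corollary~\ref{cor:single} is a weak solution only if its speed is $\tfrac83$.
The correct rule for coincident peaks is again visible in the sums \eqref{derivs},
where several signs $s_j$ now change together.
Formula \eqref{key} then holds with one term for each group of coincident peaks,
after $\alpha_i$, $\dot\alpha_i$ and $\alpha_i\dot\beta_i$
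are replaced in \eqref{means}--\eqref{key} by their sums over the group.
For the mCH equation, the corresponding ODEs appear in Ref.~\cite{GLL18}.

Second, existence is local in time, and this cannot be improved for the whole family.
If $f=-u^2$ and $N=1$, then $\dot\alpha=\alpha^3$, so every non-zero amplitude blows up.
Part (ii) of Theorem~\ref{thm:multi} applies for as long as the multi-peakon exists,
including the case $\tau=\infty$.

Third, $F$ and $G$ are taken to be $C^1$ because their first derivatives occur in the integrand \eqref{I}.
If $f$ and $g$ are merely continuous, this integrand may be undefined.
However, if they are approximated locally uniformly by smooth functions,
then the mean values \eqref{means} converge locally uniformly in $t$.
By formula \eqref{key}, the integral \eqref{weak} for a multi-peakon
therefore has a limit that does not depend on the approximation.
With the weak equation understood as the vanishing of this limit,
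Theorem~\ref{thm:multi} and its proof hold unchanged for all continuous $f$ and $g$.

\section{Conclusions}\label{sec:concl}

The multi-peakon theorem for the $fg$-family, its converse, and the travelling-wave criterion
all follow from formula \eqref{key},
which takes one differentiation and one integration to derive.

The derivation also shows why the choice of $f$ and $g$ does not matter.
By expressions \eqref{I} and \eqref{Wx},
\begin{equation}
I-W_x=\psi\,(m_t+fm)-\psi_x\,gm ,
\end{equation}
and the right side vanishes on any open set where $m=0$, whatever the nonlinearities are.
All that the equation asks of a multi-peakon is that $u_t+G$ and $u_{tx}+F$ have no jumps.
This imposes two conditions at each peak,
and they are met by the choice of $\dot\beta_i$ and $\dot\alpha_i$.

\appendix
\section{Explicit form of the travelling-wave conditions}

Theorem~2.1 of Ref.~\cite{AR} also describes the equations
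that have a moving peakon of every amplitude $a\neq0$.
For completeness, we deduce this description from Corollary~\ref{cor:single},
using the same splitting into even and odd parts as that paper.
It plays no role in Theorem~\ref{thm:multi}.

\begin{lem}\label{lem:form}
Every continuous function $h(u,p)$ can be written as
\begin{equation}\label{form}
h(u,p)=k(u)+\int_u^ph_1(u,y)\,dy+p\,h_1(u,p)+h_2(u,p)
\end{equation}
with $h_1,h_2$ odd in $p$.
Here $h_1$ is continuous for $p\neq0$, and the integral may be improper at $y=0$.
In every such representation,
$k(u)=\tfrac12\int_{-1}^1h(u,\lambda u)\,d\lambda$.
\end{lem}

\begin{proof}
The function $M(u,p)=\tfrac12\int_{-1}^1h(u,\lambda p)\,d\lambda$ is continuous and even in $p$.
Since $pM=\tfrac12\int_{-p}^ph(u,y)\,dy$,
the even part of $h$ equals $M+pM_p$ for $p\neq0$ and equals $M$ at $p=0$.
So representation \eqref{form} holds with $k(u)=M(u,u)$,
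with $h_1=M_p$ (taken to be $0$ at $p=0$),
and with $h_2$ the odd part of $h$.
If $h$ is $C^1$, this $h_1$ is continuous everywhere.

Conversely, in any representation \eqref{form} the first three terms are even in $p$,
so $h_2$ is the odd part of $h$.
The two middle terms form the $p$-derivative of $p\int_u^ph_1(u,y)\,dy$,
which vanishes at $p=\pm u$.
For $u\neq0$, averaging over $p$ between $-u$ and $u$ therefore leaves $M(u,u)=k(u)$.
For $u=0$, put $p=0$.
\end{proof}

By Corollary~\ref{cor:single}, travelling peakons with non-zero speed exist for all $a\neq0$
exactly when $f_0\equiv0$ and $g_0(a)\neq0$ for all $a\neq0$.
By Lemma~\ref{lem:form}, this means that $f$ has the form \eqref{form} with $k\equiv0$,
and that $g$ has the form \eqref{form} with $k(u)\neq0$ for $u\neq0$.
In the latter form $k=g_0$, and the speed is $c=g_0(a)$.

\end{document}
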